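\documentclass[prb,aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp vortex Landau levels in homogeneous two-dimensional superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We integrate out the Gaussian fluctuations around a bare vortex in a
two-dimensional superfluid without approximating them by plane waves. We find
that sharp vortex Landau levels require neither an optical lattice, nor foreign
atoms in the core, nor an exponentially large cloud. In a self-bound liquid at
zero pressure, the effective action of a vortex with large winding number $N$
converges to that of a massive charge in a magnetic field. We obtain the mass,
its leading frequency dependence and its imaginary part, and prove that the
cyclotron line is a Lorentzian whose quality factor grows as $N^2$. We also solve
the singly quantized vortex in a repulsive superfluid with chemical potential
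$\mu\propto n^\gamma$ in the limit of large $\gamma$. It has a cyclotron line at
$\hbar\omega\simeq4.54\,\mu$ with quality factor $Q\simeq0.062\,\gamma$. In both
systems the width is controlled by the Mach number of the flow at the edge of the
core.
\end{abstract}

\maketitle

\section{Introduction}

A vortex that moves through a superfluid film collects a Berry phase from the
atoms it encircles,\cite{Berry} just as a charge collects a phase from magnetic
flux. If it also has a mass, it should perform cyclotron orbits, and its energy
should be quantized into Landau levels. Cold atoms are a natural place to look
for these levels. Their interactions can be tailored, and Bose mixtures can even
form self-bound liquids.\cite{Petrov}

The obstacle is that the mass and the damping of a vortex usually have the same
origin. Popov and Duan traced the mass to the compressibility of the
fluid.\cite{Duan} Arovas and Freire showed that it depends logarithmically on
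frequency and has an imaginary part due to sound emission.\cite{Arovas} Thouless
and Anglin showed that its core part depends on how the vortex is
driven.\cite{Anglin} Wang, Duine and MacDonald\cite{WDM} derived an effective
action by separating the translation modes from the other Gaussian fluctuations,
which they approximated by plane waves in their analytic work. They estimated a
cyclotron quality factor $Q\sim\ln(R/\xi)$ for a cloud of radius $R$ and
coherence length $\xi$. They concluded that sharp Landau levels seem out of reach
without an optical lattice.

Direct studies of the nonlinear Schr\"odinger equation point the same way.
Demircan, Ao and Niu\cite{Demircan} estimated that the cyclotron motion of a bare
vortex is heavily damped, and proposed loading the core with foreign particles.
Quist,\cite{Quist} who criticized their point-mass model, solved the fluctuation
equations numerically. He found a resonance for a vortex carrying a hard disk,
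but no weakly damped mode for a bare vortex. More recent work on cyclotron motion
fills the core with a second species,\cite{Richaud} and the core-bound waves of
Ref.~[\onlinecite{Navon}] travel along a three-dimensional vortex line. In
classical hydrodynamics, on the other hand, Kelvin's hollow vortex has a
cyclotron mode,\cite{Kelvin} which survives weak compressibility.\cite{FWO} There
the cavity and its boundary conditions are assumed from the outset.

In this paper we show that a bare vortex in a homogeneous one-component
superfluid with a local interaction can have an arbitrarily sharp cyclotron line.
We keep the Gaussian theory of Ref.~[\onlinecite{WDM}], allow a general equation
of state, and solve the fluctuation problem with controlled errors. The small
parameter is the Mach number
\begin{equation}
 M=\frac{\hbar N}{mac}
\end{equation}
at the core radius $a$. Here $N$ is the winding number, $m$ the atomic mass and
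$c$ the speed of sound. We treat two ways of making $M$ small.

The first is a self-bound liquid with density $n_c$, surface tension $\sigma$ and
zero pressure. The core radius is $a=\hbar^2n_cN^2/2m\sigma$, so that
$M\propto1/N$. As $N\to\infty$ we prove that the vortex mass, the cyclotron
frequency and the quality factor obey
\begin{equation}
 m_v\sim mn_c\pi a^2,\qquad \omega_c\sim\frac{2\hbar N}{ma^2},\qquad
 Q\sim\frac{1}{\pi M^2}.
\end{equation}
The line carries the whole spectral weight of a massive charged particle. The
leading mass and frequency are those of Kelvin's cavity, which here emerges from
the field theory. The second way keeps $N=1$ and stiffens the fluid, with
$\mu\propto n^\gamma$ and $\gamma\to\infty$. The core then has no classical
counterpart, but its dynamics can be solved with Bessel functions, and $Q$ grows
in proportion to $\gamma$. Neither result involves the size of the system.

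The paper is arranged as follows. Section~\ref{sec:theory} defines the effective
action and treats the emission of sound. Section~\ref{sec:liquid} deals with
self-bound liquids and Sec.~\ref{sec:stiff} with stiff superfluids.
Section~\ref{sec:end} contains our conclusions and the limits of their validity.

\section{Theoretical formulation}
\label{sec:theory}

\subsection{Effective action}

We set $\hbar=2m=1$, normalize the bulk density to one, and omit an overall
factor $n_c$ from the action. The Lagrangian is
\begin{equation}
 \int d^2x\,\big[i\psi^*\partial_t\psi-|\nabla\psi|^2-W(|\psi|^2)\big].
\end{equation}
The function $W(\rho)$ is smooth for $\rho>0$, and $W(f^2)$ is twice continuously
differentiable in $f$ up to $f=0$. It satisfies $W(1)=W'(1)=0$ and is positive at
all other $\rho>0$. The pressure is $W(0)$, and $c^2=2W''(1)>0$. A contact
interaction corresponds to $W=(1-\rho)^2/2$. A vortex $f(r)e^{iN\theta}$ with
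density $\rho=f^2$ obeys
\begin{equation}
\label{eq:profile}
 \Delta f=Vf,\qquad V=\frac{N^2}{r^2}+W'(\rho),\qquad
 \Delta=\partial_r^2+\frac1r\partial_r ,
\end{equation}
with $f(0)=0$, $f(\infty)=1$ and $f'>0$.

Gaussian fluctuations with different angular momenta decouple. Only the dipole
channel,
\begin{equation}
 \delta\psi=e^{iN\theta}\big[u(r)e^{i(\theta-\omega t)}
 +v^*(r)e^{-i(\theta-\omega t)}\big],
\end{equation}
displaces the vortex. We use the amplitude and phase components $p=v+u$ and
$s=v-u$, and write
\begin{equation}
 L=-\Delta+r^{-2}+V,\qquad w=2\rho W''(\rho),\qquad \nu=2N/r^2,\qquad
 \langle g,h\rangle=\int_0^\infty gh\,r\,dr .
\end{equation}
A rigid translation has $(p,s)\propto(f',Nf/r)$. Differentiating
Eq.~(\ref{eq:profile}) gives
\begin{equation}
\label{eq:zero}
 (L+w)f'=2N^2f/r^3 .
\end{equation}

As in Ref.~[\onlinecite{WDM}], we define the vortex coordinate by a projection.
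The phase part of the translation mode is not normalizable, so we project only
the amplitude part. We put $X=\langle\eta,p\rangle$, where $\eta$ is a real weight
supported in $r\le2a$ with $\langle\eta,f'\rangle=1$. The Gaussian integral at
fixed $X$ is given by its stationary point, up to a factor independent of $X$.
With a Lagrange multiplier $\lambda$, the stationary point satisfies
\begin{equation}
\label{eq:bdg}
 (L+w)p+(\omega-\nu)s=\lambda\eta,\qquad Ls+(\omega-\nu)p=0 .
\end{equation}
We define $D(\omega)=\lambda/X$. For circular motion the Lagrangian is then
$-\pi D|X|^2$. In terms of the Matsubara components $Z_n$ of the complex vortex
position, the effective action is
\begin{equation}
\label{eq:seff}
 S_{\rm eff}=\frac12\sum_n\big[iB\omega_n+m_v(i\omega_n)\omega_n^2\big]|Z_n|^2,
 \qquad 2\pi D(\omega)\equiv B\omega-m_v(\omega)\omega^2 ,
\end{equation}
where $B=2\pi N$ is the Magnus coefficient. The position response function is
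$\chi=1/2\pi D$, and its spectral function is ${\rm Im}\,\chi/\pi$. A particle
with constant mass has a $\delta$-function line of weight $1/B$ at
$\omega_c=B/m_v$.

We solve Eq.~(\ref{eq:bdg}) for ${\rm Im}\,\omega\ge0$, $\omega\neq0$, requiring
regularity at the origin and outgoing waves at infinity. The coefficients approach
their limits as $r^{-2}$. By Levinson's asymptotic theorem,\cite{Levinson} the
outgoing solutions therefore form a two-dimensional space, spanned by an outgoing
phonon and an exponentially decaying solution. This space depends continuously on
$\omega$. For ${\rm Im}\,\omega>0$ it depends analytically on $\omega$ and
consists of the square-integrable solutions. The regular homogeneous solutions
also form a two-dimensional space. Matching the two and imposing $X=1$ gives five
linear equations for five unknowns, one of which is $\lambda$. Thus $D$ exists and
is continuous wherever $X=0$ forces the solution to vanish.

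The energy of a fluctuation is $\pi{\cal E}$, where for real $p$ and $s$
\[
 {\cal E}=\langle p,(L+w)p\rangle+\langle s,Ls\rangle-2\langle p,\nu s\rangle .
\]
Put $p=f'\alpha$ and $s=f\varphi$. Integrating by parts with
Eqs.~(\ref{eq:profile}) and (\ref{eq:zero}) gives
\begin{equation}
\label{eq:positive}
 {\cal E}=\int_0^\infty\Big[rf'^2\alpha'^2
 +r\rho\Big(\varphi'+\frac\varphi r\Big)^2
 +\rho'\Big(\varphi-\frac{N\alpha}r\Big)^2\Big]dr\ \ge0 .
\end{equation}
Factorizations of this kind are standard for the Ginzburg-Landau
vortex.\cite{delPino} Equality holds only for translations, which are not square
integrable. For ${\rm Im}\,\omega>0$, multiplying Eq.~(\ref{eq:bdg}) by
$(p^*,s^*)$ gives $\lambda X^*={\cal E}+2\omega\,{\rm Re}\langle p^*,s\rangle$.
It follows that $X=0$ implies $p=s=0$. It also follows that $-D/\omega$ is a
Herglotz function, that is, an analytic map of the upper half plane into itself.

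\subsection{Static vortex}

Below, $C$ and $\kappa$ denote large and small positive constants. They may change
from line to line, but do not depend on the parameter that is sent to infinity.
Multiplying Eq.~(\ref{eq:profile}) by $2r^2f'$ and integrating gives
\begin{equation}
\label{eq:virial}
 r^2f'^2=r^2W+N^2\rho-Y(r),\qquad Y(r)=\int_0^r2tW(\rho(t))\,dt .
\end{equation}

To construct the vortex, minimize the radial energy on $r<R$ with $f(R)=1$.
Truncation shows that $0\le f\le1$. The second variation $-\Delta+V+w$ is
nonnegative, and $f'\ge0$ near the origin and at $R$. Testing Eq.~(\ref{eq:zero})
with the negative part of $f'$ shows that $f'\ge0$ everywhere. The strong maximum
principle then gives $f'>0$. Equation~(\ref{eq:virial}) gives $Y(R)\le N^2$, and
also $f'\le C$ for $r\ge N$. Let $r_0$ be the radius at which $\rho=1/2$. If
$r_0>N$, the rise of $\rho$ from $1/2$ to $3/4$ contributes at least $\kappa r_0$
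to $Y$. Hence $r_0\le CN^2$, uniformly in $R$. Letting $R\to\infty$ along a
subsequence gives an increasing solution with $Y(\infty)\le N^2$, and therefore
with $f(\infty)=1$. We use this solution throughout.

Its tail is close to the Thomas-Fermi amplitude $f_0$, defined by
$W'(f_0^2)=-N^2/r^2$. Suppose that for $r\ge r_1$ the $f$-derivative of
$[W'(f^2)+N^2/r^2]f$ lies between $2\kappa^2c^2$ and $Cc^2$ on the interval from
$f$ to $f_0$. Then $(-\Delta+q)(f-f_0)=\Delta f_0$ with $q\ge2\kappa^2c^2$. In
both of our models $\Delta f_0=O(N^2/c^2r^4)$, so the maximum principle gives
\begin{equation}
\label{eq:tail}
 |f-f_0|\le CN^2/c^4r^4+e^{-\kappa c(r-r_1)} .
\end{equation}
In particular $Y(\infty)=N^2$. We shall verify that $r_1\le3a/2$ is allowed in both
models. Since $V=W'(f^2)-W'(f_0^2)$ and $rf'=-\int_r^\infty tVf\,dt$, it follows
that for $r\ge2a$
\begin{equation}
\label{eq:ext}
 |V|\le\frac{CM^2a^2}{r^4},\qquad 1-\rho+rf'\le\frac{CM^2a^2}{r^2},\qquad
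 |w-c^2|\le\frac{Cc^2a^2}{r^2},\qquad w\ge\kappa c^2 .
\end{equation}
In our units $M=2N/ca$.

\subsection{Coupling to sound}

We now eliminate the outer fluid, assuming Eq.~(\ref{eq:ext}) and $M\to0$. Let
\begin{equation}
 \Omega=2N/a^2,\qquad z=\omega/\Omega,\qquad b=3a ,
\end{equation}
so that $\Omega$ is the angular velocity of the flow at $r=a$. All estimates are
uniform for $z$ in a compact subset of $\{{\rm Im}\,z\ge0,\ z\neq0\}$.

Let $\tau=O(M^2/N)$ be the small root of $\omega(1-\tau^2)=\tau c^2$, and put
$k=\omega\sqrt{1-\tau^2}/c$. This is the Bogoliubov wave number, since
$\omega^2=k^2(k^2+c^2)$, and $ka=zM[1+O(M^4)]$. For $r\ge2a$ the combination
$\tilde s=s-\tau p$ satisfies exactly
\begin{equation}
\label{eq:helm}
 (-\Delta+r^{-2}-k^2)\tilde s=h,\qquad
 h=-(V+\tau\nu)\tilde s+(1-\tau^2)\big[\nu-\omega(1-w/c^2)\big]p .
\end{equation}
Let $S=\sup_{r\ge2a}|s|$. The maximum principle for the first of
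Eqs.~(\ref{eq:bdg}), followed by Eq.~(\ref{eq:ext}), gives
\begin{equation}
\label{eq:pbound}
 |p|\le\frac{CM^2}{N}S+|p(2a)|e^{-\kappa c(r-2a)},\qquad
 r^2|h|\le CM^2S+CN|p(2a)|e^{-\kappa c(r-2a)} .
\end{equation}

Write $H$ for the Hankel function $H_1^{(1)}$. The outgoing solution of
Eq.~(\ref{eq:helm}) is
\begin{equation}
\label{eq:green}
 \tilde s(r)=\tilde s(2a)\frac{H(kr)}{H(2ka)}
 +\frac{i\pi}2\int_{2a}^\infty j(r_<)H(kr_>)h(r')\,r'dr',\qquad
 j(r)=J_1(kr)-J_1(2ka)\frac{H(kr)}{H(2ka)} .
\end{equation}
For ${\rm Im}\,\zeta\ge0$ we have\cite{Watson}
\[
 |J_1(\zeta)|\le C\min(|\zeta|,|\zeta|^{-1/2})e^{{\rm Im}\,\zeta},\qquad
 |H(\zeta)|\le C\max(|\zeta|^{-1},|\zeta|^{-1/2})e^{-{\rm Im}\,\zeta}.
\]
Hence the kernel in Eq.~(\ref{eq:green}) is bounded by $C(r_</r_>)^{1/2}$, and so
is $r\partial_r$ of the kernel at $r=b$. The integral is therefore
$O(M^2S+M|p(2a)|)$. Taking the supremum over $r$ gives
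$S\le C(|s(2a)|+M|p(2a)|)$. All errors are thus measured by
\begin{equation}
 \delta=M^2|s(2a)|+M|p(2a)| .
\end{equation}
The amplitude equation bounds $|p'(b)|/c$ by a constant times the supremum of
$|p|+M^2|s|/N$ within a distance $1/c$ of $b$. Using $ca=2N/M$, we obtain the
boundary conditions
\begin{equation}
\label{eq:bc}
 bs'(b)=\Lambda(kb)s(b)+O(\delta),\qquad
 M^2|s(b)|+|p(b)|+Mb|p'(b)|\le C\delta ,
\end{equation}
where
\begin{equation}
\label{eq:Lambda}
 \Lambda(\zeta)=\zeta H'(\zeta)/H(\zeta)=-1+\zeta^2\ln(1/|\zeta|)+O(|\zeta|^2).
\end{equation}

The damping is smaller than some of these errors, but it can be read off from the
radiated flux. For real $\omega$, Eq.~(\ref{eq:bdg}) gives
${\rm Im}(\lambda X^*)=-r\,{\rm Im}(p^*p'+s^*s')$ at every $r\ge2a$. As
$r\to\infty$ we have $\tilde s\simeq A_\infty H(kr)$ and $p\simeq-\tau s$. The
right side is then $-(2/\pi)\,{\rm sgn}(\omega)|A_\infty|^2/(1+\tau^2)$. Both
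$\sup|j|$ and $\int|j|\,dr/r$ are bounded, so Eq.~(\ref{eq:green}) gives
$A_\infty=i\pi ka\,s(2a)+O(\delta)$. For $X=1$ we conclude that
\begin{equation}
\label{eq:flux}
 {\rm Im}\,D(\omega)=-2\pi\,{\rm sgn}(\omega)\,M^2z^2\,
 \big|s(2a)+O(\delta/M)\big|^2 .
\end{equation}

\subsection{Line shape}
\label{sec:shape}

We say that the vortex has a Lorentzian line with center $\omega_*$, full width
$\Gamma$ and weight ${\cal W}$ if, as $M\to0$,
\begin{equation}
\label{eq:lorentz}
 \frac{\Gamma}{\cal W}\,\chi(\omega_*+\Gamma t)\to-\frac1{t+i/2}
 \qquad\text{for all }{\rm Im}\,t>0 .
\end{equation}
Since $\omega\chi$ is Herglotz, the rescaled spectral function then converges
weakly to a Lorentzian. The quality factor is $Q=\omega_*/\Gamma$.

The following criterion gives such a line. Let $G(z)$ be a positive multiple of
$-D/\omega$, continuous up to a real interval $I$ around $z_0>0$. Suppose that, as
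$M\to0$:

(i) $G\to G_\infty$ in an upper half disk around $z_0$, where $G_\infty$ is
analytic at $z_0$, $G_\infty(z_0)=0$ and $G_\infty'(z_0)=g_1>0$;

(ii) ${\rm Im}\,G/M^2$ converges uniformly on $I$ to a continuous function with
value $g_2>0$ at $z_0$.

\noindent
Then Eq.~(\ref{eq:lorentz}) holds with
\begin{equation}
\label{eq:width}
 \Gamma=2M^2\Omega\,g_2/g_1,\qquad \omega_*=\Omega z_*,\qquad
 {\rm Re}\,G(z_*+iM^2)=0,\qquad z_*\to z_0 .
\end{equation}

To prove this, split the Herglotz representation as $G=G_I+G_R$, with
$G_I(z)=\pi^{-1}\int_I{\rm Im}\,G(x)\,dx/(x-z)$. By (ii),
$G_I=O(M^2\ln(1/M))$ for ${\rm Im}\,z\ge M^2$. The functions $G_R$ are Herglotz
and real on $I$. They therefore continue analytically across $I$, form a normal
family there, and converge to $G_\infty$ in a full neighborhood of $z_0$. The
intermediate value theorem now gives $z_*$. We also have
${\rm Im}\,G(z_*+iM^2)=M^2[g_1+g_2+o(1)]$. When $z$ moves from $z_*+iM^2$ to
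$z_*+M^2t$, the part $G_R$ changes by $M^2[g_1(t-i)+o(1)]$. The change of
$G_I/M^2$ tends, by dominated convergence, to
\[
 \frac{g_2}\pi\int_{-\infty}^\infty\Big(\frac1{x-t}-\frac1{x-i}\Big)dx=0 .
\]
Hence $G(z_*+M^2t)/M^2\to g_1t+ig_2$. After rescaling $t$, this is
Eq.~(\ref{eq:lorentz}).

\section{Vortex Cyclotron Modes in Self-Bound Liquids}
\label{sec:liquid}

\subsection{Liquid Model and Vortex Core}

A self-bound liquid at zero pressure has $W(0)=0$ and $W'(0)>0$. Two examples are
the cubic-quintic fluid, $W=\rho(1-\rho)^2$, and the symmetric two-dimensional
Bose mixture,\cite{Petrov} $W=\rho(\rho\ln\rho-\rho+1)$. We fix any such $W$, let
$N\to\infty$, and define
\begin{equation}
 \sigma=2\int_0^1\!\sqrt{W(f^2)}\,df,\qquad a=\frac{N^2}\sigma,\qquad
 M=\frac{2\sigma}{cN},\qquad \varepsilon=\frac1N .
\end{equation}
Thus $1/a$ is of order $\varepsilon^2$ and $\Omega$ is of order $\varepsilon^3$.
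Large winding numbers have been used as an expansion parameter for other kinds of
vortices in Ref.~[\onlinecite{giant}].

We first show that the core is an empty disk of radius $a+O(1)$. Near the origin
$Y<N^2\rho/2$. As long as this holds, Eq.~(\ref{eq:virial}) gives $f'^2\ge W$, so
that
\[
 Y\le2r\int_0^f\sqrt W\,df\le Cr\rho .
\]
The inequality $Y<N^2\rho/2$ therefore persists up to $r=N^2/2C$. In this range
$f'/f\ge N/\sqrt2\,r$, so $f(N^2/4C)\le2^{-N/\sqrt2}$. Together with the earlier
upper bound, this shows that $r_0$ is of order $N^2$.

Equation~(\ref{eq:virial}) now gives $|f'^2-W|\le N^2/r^2=O(\varepsilon^2)$ near
$r_0$. Hence $f(r_0+x)$ converges locally to the planar interface $f_w(x)$, which
solves $f_w'=\sqrt{W(f_w^2)}$. There is thus a fixed $x_0$ such that $\rho$ is close
to $0$ for $r<r_0-x_0$ and close to $1$ for $r>r_0+x_0$. In the outer region
Eq.~(\ref{eq:tail}) applies. In the inner region $V\ge N^2/r^2+W'(0)/2$, and
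$r^3e^{\kappa r}$ is a supersolution of Eq.~(\ref{eq:profile}). Therefore
\begin{equation}
\label{eq:wall}
 f\le C(r/r_0)^3e^{-\kappa(r_0-r)}\quad(r\le r_0),\qquad
 1-\rho\le C\big[e^{-\kappa(r-r_0)}+N^2/r^2\big]\quad(r\ge r_0).
\end{equation}

These bounds give $N^2=Y(\infty)=2r_0\int W\,dr+O(1)$. They also give
\[
 \int(f'-\sqrt W)^2dr\le\int|f'^2-W|\,dr
 =\int\frac{|N^2\rho-Y|}{r^2}\,dr=O(\varepsilon^2).
\]
Since $2\int f'\sqrt W\,dr=\sigma$, both $2\int W\,dr$ and $2\int f'^2dr$ equal
$\sigma+O(\varepsilon^2)$. Hence $r_0=a+O(1)$. We may replace $r_0$ by $a$ in
Eq.~(\ref{eq:wall}), and Eq.~(\ref{eq:ext}) holds.

\subsection{Vortex Displacement Fluctuations}

We choose $\eta$ proportional to $f'$ for $r<2a$. For $U=(p,\varphi)$, with
$s=f\varphi$, we use the norm $\|U\|^2=\|p\|_+^2+\|\varphi\|_-^2$, where
\begin{equation}
 \|p\|_+^2=\int_0^b\Big[|p'|^2+\Big(1+\frac{N^2}{r^2}\Big)|p|^2\Big]r\,dr,\qquad
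 \|\varphi\|_-^2=\int_0^b\rho\Big[|\varphi'|^2+\frac{|\varphi|^2}{r^2}\Big]r\,dr .
\end{equation}
For $2a\le r\le b$ the one-dimensional Sobolev inequality gives
\begin{equation}
\label{eq:trace}
 |\varphi(r)|\le C\|\varphi\|_-,\qquad |p(r)|\le C\varepsilon\|p\|_+ .
\end{equation}

Once the displacement is fixed, amplitude fluctuations have a gap:
\begin{equation}
\label{eq:gap}
 \int_0^b\big[|p'|^2+(r^{-2}+V+w)|p|^2\big]r\,dr\ge\kappa\|p\|_+^2
 \qquad\text{if }\langle\eta,p\rangle=0 .
\end{equation}
Suppose this fails. There is then a sequence with $N\to\infty$, $\|p\|_+=1$ and
left side at most $o(1)$. Outside a fixed interval around $a$ we have
$V+w\ge\kappa(1+N^2/r^2)$, and inside it $V+w$ is bounded. A subsequence of
$\sqrt a\,p(a+x)$ converges locally uniformly to a square-integrable function. By
Fatou's lemma this function has nonpositive energy for the operator
$-\partial_x^2+W'(f_w^2)+2f_w^2W''(f_w^2)$. That operator has the positive zero
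mode $f_w'$, so the limit is a multiple of $f_w'$. The constraint passes to the
limit, because $\sqrt{r/a}\,f'$ on $r<2a$ converges to $f_w'$ in $L^2(dx)$. The
limit is therefore zero. The fixed interval then contributes nothing to the
potential term, and the left side of Eq.~(\ref{eq:gap}) stays above a positive
constant. This is a contradiction.

The remaining amplitude and phase fluctuations are weakly coupled. Take a cutoff
$\zeta$ that equals $1$ for $r<a/2$ and $0$ for $r>3a/4$. We have
$\langle\zeta s^*,L\zeta s\rangle=\|\zeta\varphi\|_-^2\le C\|\varphi\|_-^2$, and
$V\ge N^2/r^2$ on the support of $\zeta$. Hence
\begin{equation}
\label{eq:hardy}
 \int_0^{a/2}\frac{N^2}{r^2}|s|^2\,r\,dr\le C\|\varphi\|_-^2 .
\end{equation}
Moreover $|\omega-\nu|\le C\varepsilon N^2/r^2$ for $r<a/2$, and
$|\omega-\nu|\le C\varepsilon/r$ for $a/2<r<b$. It follows that
\begin{equation}
\label{eq:cross}
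 \int_0^b|\omega-\nu|\,|p|\,|s|\,r\,dr\le C\varepsilon\|p\|_+\|\varphi\|_- .
\end{equation}

Numerical work has found multiply quantized vortices to be stable in large liquid
droplets.\cite{stable} The same estimates confirm that our vortex does not split,
so that the Gaussian theory is consistent. The energy ${\cal E}_\ell$ at angular
momentum $\ell$ is obtained from ${\cal E}$ by replacing $r^{-2}$ with
$\ell^2r^{-2}$ in $L$, and $\nu$ with $\ell\nu$. We have ${\cal E}_0\ge0$ because
$f$ is a limit of minimizers. For $\ell\ge2N-1$ we have
${\cal E}_\ell\ge{\cal E}$, because $(\ell^2-1)(p^2+s^2)\ge4N(\ell-1)|ps|$.

For $2\le\ell<2N$, consider first a fluctuation supported in $r>a/4$. Write
$p=Xf'+p_1$ with $\langle\eta,p_1\rangle=0$, and let
\[
 K=\int\rho\,(\varphi'^2+\ell^2\varphi^2/r^2)\,r\,dr\ \ge\ \ell\int\rho'\varphi^2dr .
\]
The terms of ${\cal E}_\ell$ that do not contain $p_1$ are
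\[
 \frac{\ell^2+1}2\,\frac{N^2}{a^2}X^2[1+o(1)]+K-2\ell NX\int\frac{\rho'\varphi}r\,dr
 \ \ge\ \frac K{10}+\kappa\ell^2\varepsilon^2X^2 .
\]
The terms linear in $p_1$ are bounded by
$C\varepsilon\|p_1\|_+(\ell\varepsilon|X|+K^{1/2})$. They are absorbed by
Eq.~(\ref{eq:gap}), whose proof is unchanged on $(0,\infty)$. For a fluctuation
supported in $r<a/2$, the potential terms exceed $\kappa(p^2+s^2)$ pointwise. A
partition of unity on $a/4<r<a/2$ joins the two cases at a cost
$Ca^{-2}(p^2+s^2)$ in that region. These positive margins and
Eq.~(\ref{eq:hardy}) absorb the cost. Thus ${\cal E}_\ell\ge0$ for all $\ell$ when
$N$ is large.

\subsection{Vortex Effective Mass}

We return to the dipole channel and introduce the symmetric bilinear form
\begin{align}
 {\cal B}(U,\hat U)={}&\int_0^b\Big[p'\hat p'+(r^{-2}+V+w)p\hat p
 +\rho\Big(\varphi'\hat\varphi'+\frac{\varphi\hat\varphi}{r^2}\Big)
 +(\omega-\nu)f(p\hat\varphi+\varphi\hat p)\Big]r\,dr\nonumber\\
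 &-\Lambda(kb)\varphi(b)\hat\varphi(b).
\end{align}
By Eqs.~(\ref{eq:ext}) and (\ref{eq:bc}), a solution of Eq.~(\ref{eq:bdg})
satisfies, for every test function $\hat U$,
\begin{equation}
\label{eq:weak}
 {\cal B}(U,\hat U)=\lambda\langle\eta,\hat p\rangle
 +O(\delta)\big(|\hat\varphi(b)|+|\hat p(b)|/M\big).
\end{equation}

We compare the solution with a rigidly displaced interface and its backflow,
$U_0=(f',\varphi_0)$. Put $g(r)=r(\omega-\nu)/2$ and
\begin{equation}
 \varphi_0=A\quad(r<a),\qquad \varphi_0=A\frac{H(kr)}{H(ka)}\quad(r>a),\qquad
 A=\frac{g(a)}{\Lambda(ka)}=O(\varepsilon).
\end{equation}
By Eq.~(\ref{eq:zero}),
\begin{align}
 {\cal B}(U_0,\hat U)&=\int_0^b\Big[\frac{2N^2f}{r^3}+(\omega-\nu)f\varphi_0\Big]
 \hat p\,r\,dr+bf''(b)\hat p(b)+T(\hat\varphi),\label{eq:res}\\
 T(\hat\varphi)&=\int_0^b\Big[\rho\Big(r\varphi_0'\hat\varphi'
 +\frac{\varphi_0\hat\varphi}r\Big)+\rho'g\hat\varphi\Big]dr
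 -\Lambda(kb)\varphi_0(b)\hat\varphi(b).\nonumber
\end{align}
The bracket in the first line is $O(\varepsilon^4)$ pointwise, and so is
$bf''(b)$. Those two terms are therefore $O(\varepsilon^2)\|\hat p\|_+$.

Let $\rho_1$ be the difference between $\rho$ and the unit step at $r=a$. The
Helmholtz equation for $\varphi_0$ and the choice of $A$ cancel the contribution
of the step to $T$, apart from a term in $k^2$. What remains is
\begin{equation}
 T(\hat\varphi)=\int_0^b\rho_1\Big[(r\varphi_0'-g)\hat\varphi'
 +\Big(\frac{\varphi_0}r-g'\Big)\hat\varphi\Big]dr
 +(\rho_1g\hat\varphi)(b)+k^2\!\int_a^b\varphi_0\hat\varphi\,r\,dr .
\end{equation}
The last two terms are $O(\varepsilon^3)\|\hat\varphi\|_-$. The coefficients obey
$|\varphi_0|+r|\varphi_0'|+|g|+r|g'|\le C\varepsilon a/r$. By Eq.~(\ref{eq:wall}),
\begin{equation}
\label{eq:rho1}
 \int_0^b\Big(|\rho_1|+\frac{\rho_1^2}\rho\Big)\frac{a^2}{r^2}\,\frac{dr}r
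 =O(\varepsilon^2).
\end{equation}
The Cauchy-Schwarz inequality now gives
$|T(\hat\varphi)|\le C\varepsilon^2\|\hat\varphi\|_-$, and the pointwise bounds
give $T(\varphi_0)=O(\varepsilon^4)$. For $\hat p=f'$, the integral in
Eq.~(\ref{eq:res}) equals $\int_0^b\rho'(N^2/r^2+g\varphi_0)\,dr$. Integrating by
parts and using Eq.~(\ref{eq:rho1}), we may replace $\rho'$ by $\delta(r-a)$ with
an error $O(\varepsilon^4)$. Altogether,
\begin{equation}
\label{eq:trial}
 |{\cal B}(U_0,\hat U)|\le C\varepsilon^2\|\hat U\|,\qquad
 {\cal B}(U_0,U_0)=\frac{N^2}{a^2}+g(a)A+O(\varepsilon^4).
\end{equation}

Now write a solution as $U=XU_0+U_1$, so that $\langle\eta,p_1\rangle=0$.
Equations~(\ref{eq:ext}) and (\ref{eq:trace}) give
$\delta\le C(\varepsilon^3|X|+\varepsilon^2\|U_1\|)$. Equations~(\ref{eq:gap}) and
(\ref{eq:cross}), together with ${\rm Re}\,\Lambda(kb)<0$, give
${\rm Re}\,{\cal B}(U_1,U_1^*)\ge\kappa\|U_1\|^2$. Taking $\hat U=U_1^*$ in
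Eq.~(\ref{eq:weak}) therefore yields
\begin{equation}
 \|U_1\|\le C\varepsilon^2|X| .
\end{equation}
In particular the solution vanishes when $X=0$, so $D$ is defined and continuous
up to the real axis. Next we set $X=1$ and $\hat U=U_0$ in Eq.~(\ref{eq:weak}).
Both ${\cal B}(U_1,U_0)$ and the boundary error are $O(\varepsilon^4)$, so
\begin{equation}
\label{eq:D}
 D(\omega)=\frac{a^2}4\Big[\Omega^2+\frac{(\omega-\Omega)^2}{\Lambda(ka)}\Big]
 +O(\varepsilon^4).
\end{equation}
We also have $s(2a)=a\Omega(1-z)/4+O(\varepsilon^2)$ and
$\delta/M=O(\varepsilon^2)$, which we insert in Eq.~(\ref{eq:flux}).

Let $m_0=\pi a^2/2$, which is $mn_c\pi a^2$ in ordinary units, and note that
$B=2m_0\Omega$. Equations~(\ref{eq:seff}), (\ref{eq:Lambda}), (\ref{eq:flux}) and
(\ref{eq:D}) give the mass kernel:
\begin{align}
 m_v(\omega)&=m_0\Big[1+M^2(1-z)^2\ln\frac1M+O(M^2)\Big],\label{eq:mass}\\
 {\rm Im}\,m_v(\omega)&=\frac\pi2\,m_0M^2\big[{\rm sgn}(\omega)(1-z)^2+O(M)\big]
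 \qquad(\omega\text{ real}).\label{eq:immass}
\end{align}
The adiabatic action with a constant mass is therefore asymptotically exact, on a
frequency range that includes the cyclotron frequency. If we formally set $z=0$,
the corrections reduce to the logarithmic mass and constant imaginary part of
Refs.~[\onlinecite{Duan}] and [\onlinecite{Arovas}]. At finite frequency both are
multiplied by $(1-\omega/\Omega)^2$, because the sound radiated by the moving
cavity interferes with that radiated by the moving circulation.

\subsection{Vortex Cyclotron Motion}

We apply Sec.~\ref{sec:shape} to $G=zm_v/m_0-2$. By Eqs.~(\ref{eq:mass}) and
(\ref{eq:immass}) we have $G_\infty=z-2$, $g_1=1$ and $g_2=\pi$. The vortex thus
has a Lorentzian line with
\begin{equation}
\label{eq:main1}
 \omega_*=2\Omega\Big[1-M^2\ln\frac1M+O(M^2)\Big],\qquad
 \Gamma=2\pi M^2\Omega,\qquad {\cal W}=\frac1B ,
\end{equation}
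and quality factor
\begin{equation}
\label{eq:Q1}
 Q=\frac{c^2N^2}{4\pi\sigma^2}\,[1+o(1)] .
\end{equation}
The weight $1/B$ is exactly that of a massive charged particle. The cubic-quintic
liquid has $c^2=4$ and $\sigma=1/2$, so $Q\simeq4N^2/\pi$. The Bose mixture has
$c^2=2$ and $\sigma=\int_0^1(\rho\ln\rho-\rho+1)^{1/2}d\rho\approx0.42$, so
$Q\simeq0.9\,N^2$.

\section{Vortex Cyclotron Modes in Stiff Superfluids}
\label{sec:stiff}

\subsection{Polytropic Model and Vortex Core}

We now take $N=1$ and the repulsive interaction $W'(\rho)=\rho^\gamma-1$. The unit
of energy is the chemical potential $\mu$, and $c^2=2\gamma$. The contact
interaction is the case $\gamma=1$, and vortex profiles with higher-power
nonlinearities were studied in Ref.~[\onlinecite{Berloff}]. We let
$\gamma\to\infty$. As for the porous medium equation,\cite{mesa} this produces a
free boundary. We define $a\approx1.841$ as the first zero of $J_1'$, so that
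$M^2=2/\gamma a^2$. The vortex is stable, since ${\cal E}_0\ge0$ and
${\cal E}_\ell\ge{\cal E}\ge0$ for every $\ell\ge1$.

The Laplacian of $fe^{i\theta}$ is bounded by one. A subsequence of $f$ therefore
converges locally in $C^1$ to a nondecreasing function $f_\infty$. Let
$r_2\le\infty$ be the radius at which $f_\infty$ reaches $1$. For $r<r_2$ we have
$\rho^\gamma\to0$, so $f$, suitably normalized, converges to $J_1$. Since $f$
increases, $r_2\le a$. Continuity of $f_\infty'$ then forces $J_1'(r_2)=0$. Thus
$r_2=a$, the limit is unique, and
\begin{equation}
 f_\infty=J_1(r)/J_1(a)\quad(r<a),\qquad f_\infty=1\quad(r>a).
\end{equation}
Inside the core, $V\to r^{-2}-1$ and $w=2\gamma\rho^\gamma\to0$ locally uniformly.
Outside it, $V=\Delta f/f\to0$ weakly. Because $\rho^\gamma$ is monotonic, it
follows that $\rho^\gamma\to1-r^{-2}$ locally uniformly for $r>a$. Hence
$w\to\infty$ there. Equation~(\ref{eq:tail}) applies with $r_1=3a/2$, and
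Eq.~(\ref{eq:ext}) follows.

\subsection{Vortex Displacement Fluctuations}

We take $\eta$ to be a fixed bounded weight supported in $r\le a$ and normalized
with $f_\infty'$. The limiting fluctuation problem is
\begin{gather}
 (-\Delta+4r^{-2}-1-\omega)u=\lambda\eta/2,\qquad
 (-\Delta-1+\omega)v=\lambda\eta/2\qquad(r<a),\nonumber\\
 p(a)=0,\qquad as'(a)=-s(a),\label{eq:limit}
\end{gather}
with $p=0$ and $s=as(a)/r$ for $r>a$.

To derive it, take solutions of Eq.~(\ref{eq:bdg}) with $\gamma\to\infty$ and
convergent $\omega$. Normalize them so that $|\lambda|$ and the $H^1$ norms of
$ue^{2i\theta}$ and $v$ on the disk $r<b$ add up to one. Then $\delta=O(M)$.
Multiply Eq.~(\ref{eq:bdg}) by $(p^*,s^*)$, integrate over $r<b$, and use
Eq.~(\ref{eq:bc}) and the bound $|V-r^{-2}|\le1$. This gives
\begin{equation}
\label{eq:apriori}
 \int_0^b\Big[2|u'|^2+\frac{8|u|^2}{r^2}+2|v'|^2+w|p|^2\Big]r\,dr
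 \le C\int_0^b(|u|^2+|v|^2)\,r\,dr+C|\lambda|^2+o(1).
\end{equation}
A subsequence converges weakly in $H^1$, strongly in $L^2$, and uniformly away
from the origin. By Eq.~(\ref{eq:apriori}) the limit is nontrivial and has $p=0$
for $r\ge a$. We may pass to the limit in the amplitude equation for $r<a$, where
$w\to0$. We may do so in the phase equation for all $r<b$, because it does not
contain $w$. Thus $s$ is $C^1$ across $r=a$, satisfies $(-\Delta+r^{-2})s=0$ for
$r>a$, and obeys $bs'(b)=-s(b)$. This is Eq.~(\ref{eq:limit}).

Consider now a compact set of frequencies on which Eq.~(\ref{eq:limit}) with $X=0$
has only the trivial solution. The argument just given shows that, for large
$\gamma$, every solution of Eq.~(\ref{eq:bdg}) there has norm at most $C|X|$.
Otherwise a normalized sequence would converge to a nontrivial limit with $X=0$.
Hence $D$ exists and is continuous on this set. It converges uniformly to the
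kernel $D_\infty$ of Eq.~(\ref{eq:limit}). Likewise $p(2a)\to0$, and $s(2a)$
converges to half the value of $s(a)$ in Eq.~(\ref{eq:limit}).

\subsection{Vortex Cyclotron Motion}

Let $x_\pm=a\sqrt{1\pm\omega}$, and let $j_{l,n}$ be the positive zeros of $J_l$.
We consider $\omega\ge0$ with $x_+<j_{2,1}$. For $\lambda=0$, the regular solution
with $p(a)=0$ and $s(a)=1$ is
\begin{equation}
\label{eq:mode}
 u=-\frac{J_2(x_+r/a)}{2J_2(x_+)},\qquad v=\frac{J_0(x_-r/a)}{2J_0(x_-)} .
\end{equation}
It has $as'(a)=F(\omega)/2-1$, where
\begin{equation}
\label{eq:F}
 F(\omega)=\frac{x_+J_1(x_+)}{J_2(x_+)}-\frac{x_-J_1(x_-)}{J_0(x_-)}
 =4-\sum_n\frac{2x_+^2}{j_{2,n}^2-x_+^2}-\sum_n\frac{2x_-^2}{j_{0,n}^2-x_-^2} .
\end{equation}
The second form is the standard partial-fraction expansion.\cite{Watson} The
normal modes are the zeros of $F$.

Since $J_0(a)=J_2(a)$, we have $F(0)=0$, which is the translation mode. The series
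shows that $F$ is strictly concave. At $x_+=j_{1,1}$ the argument $x_-$ is
imaginary, and $F=|x_-|I_1(|x_-|)/I_0(|x_-|)>0$. As $x_+\to j_{2,1}$,
$F\to-\infty$. There is therefore exactly one positive zero $\omega_1$ in this
range, and $F'(\omega_1)<0$. The mode has $v(0)\neq0$, so the zero of the order
parameter moves on a circle, in the sense of the circulation.

We choose any $\eta$ that is not orthogonal to the amplitude part of this mode.
Pairing Eq.~(\ref{eq:limit}) at $\omega_1$ with the mode shows that $\lambda=0$.
If in addition $X=0$, the solution vanishes. The convergence established above
therefore holds near $\omega_1$, and $D_\infty$ is analytic there with
$D_\infty(\omega_1)=0$.

Let $(p_1,s_1)$ be the mode normalized to $X=1$. Pairing it with the forced
solution at a nearby frequency gives
$D_\infty'(\omega_1)=2\langle p_1,s_1\rangle$. Green's identity between the
solutions (\ref{eq:mode}) at two nearby frequencies gives
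$2\langle p_1,s_1\rangle=F'(\omega_1)s_1(a)^2/2$. Together with
Eq.~(\ref{eq:flux}), this yields
\begin{equation}
 D_\infty'(\omega_1)=\frac12F'(\omega_1)s_1(a)^2,\qquad
 {\rm Im}\,D(\omega)=-\frac\pi2\Big(\frac{\omega a}c\Big)^2\big[s(a)^2+o(1)\big],
\end{equation}
uniformly for real $\omega$ near $\omega_1$. Here $s(a)$ is taken from the
limiting problem. Both conditions of Sec.~\ref{sec:shape} hold. The singly
quantized vortex therefore has a Lorentzian line of nonvanishing weight, with
\begin{equation}
\label{eq:main2}
 \omega_*\to\omega_1,\qquad
 \Gamma=\frac{\pi a^2\omega_1^2}{\gamma\,|F'(\omega_1)|},\qquad
 Q=\frac{|F'(\omega_1)|}{\pi a^2\omega_1}\,\gamma\,[1+o(1)] .
\end{equation}
The weight depends on $\eta$, but the limiting position and width do not.
Tabulated Bessel functions give $x_+\approx4.33$, $\omega_1\approx4.54$ and
$F'(\omega_1)\approx-3.0$. In ordinary units $\hbar\omega_1\simeq4.54\,\mu$, and
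$Q\simeq0.062\,\gamma$.

\section{Conclusions and discussion}
\label{sec:end}

We have evaluated the Gaussian effective action of a bare vortex, with controlled
errors, in two families of homogeneous superfluids. In both, the vortex has a
cyclotron line whose quality factor grows without bound, as given by
Eqs.~(\ref{eq:Q1}) and (\ref{eq:main2}). Quantizing this oscillator gives a ladder
of Landau levels with spacing $\hbar\omega_*$, whose degeneracy comes from the
translation modes. In the liquid the whole action converges to that of a massive
charged particle, with the corrections in Eqs.~(\ref{eq:mass}) and
(\ref{eq:immass}).

The estimate $Q\sim\ln(R/\xi)$ of Ref.~[\onlinecite{WDM}] applies when the mass
comes from compressing the distant fluid, because the same compression radiates
sound. In our examples the inertia comes from the core and its incompressible
backflow, and radiation is a correction of relative order $M^2$. This separation
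is not available with a contact interaction. There the identity $Y(\infty)=N^2$
reads $\int(1-\rho)^2d^2x=2\pi N^2$. If this integral is taken as the core area,
then $M=1$ for every $N$. Our results thus do not conflict with the heavy damping
found for that model.\cite{Demircan,Quist} They show that the damping is not a
general property of bare vortices.

The results have three limits. They are asymptotic, and we have not tracked the
constants in the error terms. They hold for the Gaussian theory at zero
temperature, so thermal and anharmonic broadening are not included. They also
concern an unbounded fluid. Among the two examples, the stiff superfluid is a
proof of principle, since $Q=10$ requires $\gamma$ above one hundred. The liquid
is more promising. For the Bose mixture the leading formula gives $Q$ of order ten
at $N=3$ or $4$, although its accuracy at such small $N$ remains to be tested.

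\end{document}
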